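\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\title[Stable CMC surfaces in laminated metrics]{Stable constant mean curvature surfaces in laminated metrics and the isoperimetric problem in $\widetilde{\mathsf E}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Etwo}{\widetilde{\mathsf E}(2)}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

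\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that closed stable surfaces of constant mean curvature $H$ are spheres, in every metric $\dd z^2+\mathbf h_z$ on $\R^3$ with $\det\mathbf h_z=1$ whose coefficients are bounded and nearly constant \emph{on average} at scale $1/H$. No bound on curvature is required. The main application is to the conjecture of Meeks, Mira, P\'erez and Ros that isoperimetric regions of homogeneous manifolds diffeomorphic to $\R^3$ are balls. On the universal cover of the group of Euclidean motions of the plane, we confirm it for all volumes if the left-invariant metric is near a flat one, and for all large volumes if the left-invariant metric is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about constant mean curvature (CMC) surfaces in space forms comes from the size of their isometry groups, and it is natural to ask how much survives when the ambient space is deformed. Bettiol, Piccione and Siciliano \cite{BPS} gave a local answer: an equivariantly nondegenerate CMC hypersurface persists, and remains locally unique, along deformations whose isometry groups form a bundle of Lie groups. In this paper we study a global version of the question, for deformations that destroy part of the symmetry. What we deform is the theorem of Barbosa and do Carmo \cite{BdC}, by which every closed \emph{stable} CMC surface in $\R^3$ is a sphere. Stability always refers here to volume-preserving variations.

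The motivation is the isoperimetric problem. Meeks, Mira, P\'erez and Ros conjectured that, in a homogeneous manifold diffeomorphic to $\R^3$, isoperimetric regions are topological balls; see \cite{MP,MMPR1}. They have classified CMC spheres in all homogeneous $3$-manifolds \cite{MMPR2}, so this would reduce the problem to a one-parameter family of candidates. The conjecture is known for small volumes, see e.g.\ \cite{Nar}, and in spaces with enough reflections for Alexandrov's method, such as $\mathbb H^2\times\R$ \cite{HH} and the standard $\mathrm{Sol}_3$ \cite{DM}. Recently, Espinar and Mira \cite{EM}, improving on Torralbo and Urbano \cite{TU}, proved that closed stable CMC surfaces in the Heisenberg space are spheres. Their proof uses explicit formulas tied to the rotational symmetry of that space. Most homogeneous $3$-manifolds have neither reflections nor a circle of rotations.

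Our guiding example is the universal cover $\Etwo=\R^2\rtimes\R$ of the group of orientation-preserving motions of the plane. Up to automorphisms and scaling, its left-invariant metrics are
\begin{equation}\label{eq:gc}
\mathbf g_c=c\,(\cos z\,\dd x_1+\sin z\,\dd x_2)^2+c^{-1}(\cos z\,\dd x_2-\sin z\,\dd x_1)^2+\dd z^2,\qquad c\geq1,
\end{equation}
see \cite{Mil,MP}. The metric $\mathbf g_1$ is Euclidean. For $c>1$, the isometry group has dimension $3$ and contains no reflections. Although $\mathbf g_c$ depends smoothly on $c$, the deformation is singular for large surfaces. Indeed, after rescaling so that a given mean curvature $H$ becomes $1$, the ambient curvature has order $(c-1)/H^2$ for $c$ near $1$. Thus, smooth perturbation arguments give no conclusion that is uniform as $H\to0$.

We work in a larger class of metrics, and measure distance in a much weaker way. A smooth metric on $\R^2\times\R\ni(x,z)$ is called \emph{laminated} if it has the form
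\[
\mathbf g=\mathbf h_z+\dd z^2,\qquad \det\mathbf h_z=1,
\]
where each $\mathbf h_z$ is a positive-definite symmetric $2\times2$ matrix. It is \emph{$\Lambda$-bounded} if $\Lambda^{-1}\mathrm I\leq\mathbf h_z\leq\Lambda\,\mathrm I$ for all $z$. Let $e(\theta)=(\cos\theta,\sin\theta)$, and let
\[
p(\theta,z)=\sqrt{e(\theta)\cdot\mathbf h_z^{-1}e(\theta)}
\]
be the support function of the unit disk of $\mathbf h_z$.

\begin{defin*}
Given $\delta,\ell>0$, set $\bar p(\theta)=\frac1\ell\int_0^\ell p(\theta,z)\,\dd z$. The metric $\mathbf g$ is \emph{$\delta$-uniform at scale $\ell$} if
\[
\left|\int_{z_1}^{z_2}\big(p(\theta,z)-\bar p(\theta)\big)\,\dd z\right|\leq\delta\ell\qquad\text{for all $\theta$ and all } z_1\leq z_2\leq z_1+\ell.
\]
\end{defin*}

This condition allows oscillations of small amplitude and any frequency. It also allows oscillations of large amplitude, provided they are fast. Our main result is the following:

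\begin{mainthm}
For every $\Lambda\geq1$ there exists $\delta(\Lambda)>0$ with the following property. Let $H>0$, and let $\mathbf g$ be a $\Lambda$-bounded laminated metric that is $\delta(\Lambda)$-uniform at scale $1/H$. Then every closed stable surface immersed in $(\R^3,\mathbf g)$ with constant mean curvature $H$ is a sphere.
\end{mainthm}

Since $\delta(\Lambda)$ does not depend on $H$, we obtain:

\begin{maincor}
Consider $\Etwo$ with the left-invariant metric $\mathbf g_c$.
\begin{itemize}
\item[(a)] There exists $c_0>1$ such that, if $c\leq c_0$, then every closed stable immersed CMC surface is a sphere, and the isoperimetric regions of every volume are balls.
\item[(b)] For every $c\geq1$ there exist $H_c,V_c>0$ such that every closed stable immersed CMC surface with $|H|\leq H_c$ is a sphere, and every isoperimetric region of volume at least $V_c$ is a ball.
\end{itemize}
\end{maincor}

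To our knowledge, (a) is the first classification of closed stable CMC surfaces, for all values of $H$, in homogeneous manifolds diffeomorphic to $\R^3$ with $3$-dimensional isometry group. Regarding (b), the mean curvature and the inradius of large isoperimetric regions were studied in \cite{MMPR1}, but their topology was left open. We do not prove the full conjecture on $\Etwo$: for each $c>c_0$, a compact interval of volumes remains undecided. We also do not address uniqueness of the region with a given volume, and we do not compute $c_0$.

The proof uses only identities in which $\mathbf h_z$ is never differentiated in $z$. These are derived in Section~\ref{sec:laminated}. The key fact is that, if $\nu$ is the vertical component of the unit normal, then $2Hz-\nu$ is a stream function for the Wronskian of the two Jacobi fields induced by horizontal translations. In Section~\ref{sec:index} we compute the second variation on two deformations of the horizontal slices: a dilation, and a parallel flow for a suitable norm. Combining a dilation with a parallel flow goes back to \cite{BdC}. Testing with a dilation and a function of the normal, and bringing in the genus through total curvature, is also the strategy of \cite{EM}. In Section~\ref{sec:proof} we average the identities in $z$ and find that a stable surface of positive genus would have to be almost vertical in measure. A second use of stability rules this out. Applications, including the Corollary, are in Section~\ref{sec:applications}.

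\section{Laminated metrics}\label{sec:laminated}

Let $\mathbf g$ be a laminated metric. Its volume form is $\vol=\dd x_1\wedge\dd x_2\wedge\dd z$, and the coordinate fields $\partial_1,\partial_2$ are Killing. For vectors in $\R^2$ we write $a\cdot b$ and $|a|$ for the Euclidean product and norm, $a^\perp=(-a_2,a_1)$, and $a\times b=a^\perp\cdot b$. Since $p(\cdot,z)$ is the support function of an ellipse of area $\pi$,
\begin{equation}\label{eq:ellipse}
p+p_{\theta\theta}=p^{-3}.
\end{equation}

Let $\Sigma$ be a closed immersed surface with unit normal $N$ and constant mean curvature $H=\frac12\Div_\Sigma N$. We orient it by its area form $\dd A=\iota_N\vol$. Let $L=\Delta+q$ be its Jacobi operator, where $q=\|\mathrm{II}\|^2+\Ric(N,N)$, and let
\[
\Q(u_1,u_2)=\int_\Sigma\big(\langle\nabla u_1,\nabla u_2\rangle-q\,u_1u_2\big)\,\dd A,\qquad \Q(u)=\Q(u,u).
\]
The surface is \emph{stable} if $\Q(u)\geq0$ for every Lipschitz function $u$ with $\int_\Sigma u\,\dd A=0$.

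Write $N=(n,\nu)\in\R^2\times\R$, and set
\[
w=\mathbf h_z\,n,\qquad s=\sqrt{1-\nu^2}=\sqrt{w\cdot\mathbf h_z^{-1}w}.
\]
The components $w_i=\mathbf g(\partial_i,N)$ satisfy $Lw_i=0$. For any vector field $K$, the form $\iota_K\vol$ restricts to $\mathbf g(K,N)\,\dd A$. Hence, on $\Sigma$,
\begin{equation}\label{eq:basic}
\begin{gathered}
w\cdot\dd x+\nu\,\dd z=0,\\
\dd x_2\wedge\dd z=w_1\,\dd A,\qquad \dd z\wedge\dd x_1=w_2\,\dd A,\qquad \dd x_1\wedge\dd x_2=\nu\,\dd A.
\end{gathered}
\end{equation}

\subsection{Horizontal dilations}
Let $V=\int_\Sigma z\,\dd x_1\wedge\dd x_2$ be the algebraic volume enclosed by $\Sigma$. The normal velocity of the dilations $(x,z)\mapsto(\mathrm e^tx,z)$ is the function
\[
v=x\cdot w.
\]

\begin{lem}\label{lem:dilation}
The following identities hold:
\[
\int_\Sigma v\,\dd A=2V,\qquad 4HV=\int_\Sigma(1+\nu^2)\,\dd A,\qquad \Q(v)=-\int_\Sigma s^4\,\dd A<0.
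\]
In particular, $H\neq0$. If $\Sigma$ is stable, then it is connected.
\end{lem}

\begin{proof}
By \eqref{eq:basic}, the dilated surface has
\[
V(t)=\mathrm e^{2t}V,\qquad A(t)=\int_\Sigma\sqrt{\mathrm e^{2t}s^2+\mathrm e^{4t}\nu^2}\,\dd A.
\]
Thus $\int v\,\dd A=V'(0)=2V$, $A'(0)=\int(1+\nu^2)\,\dd A$, and $A''(0)=\int(1+4\nu^2-\nu^4)\,\dd A$. The surface is critical for $A-2HV$, with Hessian $\Q$, see \cite{BCE}. Therefore $A'(0)=4HV$, and
\[
\Q(v)=A''(0)-8HV=A''(0)-2A'(0)=-\int_\Sigma s^4\,\dd A.
\]
This is negative, because $s=|\dd z|$ and a closed surface does not immerse in a plane.

The same computation applies to each component of $\Sigma$. If there were two, then $\Q$ would be negative-definite on a $2$-dimensional space, and such a space contains a nonzero function with zero mean.
\end{proof}

Reversing $N$ if necessary, we take $H>0$. In the coordinates $(2Hx,2Hz)$, the metric $4H^2\mathbf g$ is again laminated, with the same bound $\Lambda$, and $\delta$-uniformity at scale $1/H$ becomes $\delta$-uniformity at scale $2$. Thus, until the end of Section~\ref{sec:proof}, we assume that
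\[
\Sigma\text{ is connected, of genus }\gamma,\qquad\text{and}\qquad 2H=1.
\]

\subsection{Structure equations}
Define
\[
\zeta=z-\nu.
\]
The next lemma is the conservation of flux \cite{KKS} for horizontal translations.

\begin{lem}\label{lem:flux}
For $i=1,2$, one has $\dd x_i\wedge\dd\zeta=\dd n_i\wedge\dd z$.
\end{lem}

\begin{proof}
If $K$ is Killing, then $\Div_\Sigma K^\top=-\mathbf g(K,N)$, that is, $\dd(\iota_K\iota_N\vol)=-\iota_K\vol$ on $\Sigma$. For $K=\partial_1$ and $K=\partial_2$, this reads
\[
\dd(\nu\,\dd x_2-n_2\,\dd z)=\dd z\wedge\dd x_2,\qquad \dd(n_1\,\dd z-\nu\,\dd x_1)=-\dd z\wedge\dd x_1.
\]
These are the claimed identities.
\end{proof}

On the open set $\Sigma^*=\{w\neq0\}=\{|\nu|<1\}$, write $w=|w|\,e(\theta)$. We regard functions of $(\theta,z)$ as functions on $\Sigma^*$. Then
\begin{equation}\label{eq:polar}
s=p\,|w|,\qquad n=s\,(p\,e+p_\theta\,e^\perp),\qquad e\cdot\dd x=-\frac{\nu p}{s}\,\dd z.
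\end{equation}
Let $\bar p(\theta)>0$ be any smooth $2\pi$-periodic function with $\bar p+\bar p''>0$; later it will be the average of $p$. The convex curve with this support function is $y(\theta)=\bar p\,e+\bar p'e^\perp$, and $\dd y=(\bar p+\bar p'')\,e^\perp\dd\theta$. On $\Sigma^*$, define the functions
\[
\rho=y\cdot w=\bar p\,|w|,\qquad \varphi=p/\bar p,\qquad \kappa=\bar p^{\,2}\varphi_\theta,
\]
so that $s=\rho\varphi$ and $y\times n=s\kappa$. Define also the $1$-forms
\[
\sigma=y\times\dd x,\qquad \omega=y\times\dd y=\bar p\,(\bar p+\bar p'')\,\dd\theta.
\]
Note that $\omega$ is closed.

\begin{lem}\label{lem:structure}
On $\Sigma^*$, the following hold:
\begin{align}
\sigma\wedge\dd z&=\rho\,\dd A,\label{eq:s1}\\
\dd\sigma&=\frac{\nu\varphi}{s}\,\omega\wedge\dd z,\label{eq:s2}\\
\sigma\wedge\dd\zeta&=\big(\dd(s\kappa)+s\varphi\,\omega\big)\wedge\dd z.\label{eq:s3}
\end{align}
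\end{lem}

\begin{proof}
Equation \eqref{eq:s1} is immediate from \eqref{eq:basic}. Next, $\dd\sigma=-(\bar p+\bar p'')\,\dd\theta\wedge(e\cdot\dd x)$, and \eqref{eq:polar} gives \eqref{eq:s2}. Finally, by Lemma~\ref{lem:flux},
\[
\sigma\wedge\dd\zeta=(y\times\dd n)\wedge\dd z=\big(\dd(y\times n)-\dd y\times n\big)\wedge\dd z,
\]
and $-\dd y\times n=(\bar p+\bar p'')\,sp\,\dd\theta=s\varphi\,\omega$.
\end{proof}

Let $*$ be the Hodge star of $\Sigma$, so that $\alpha\wedge*\beta=\langle\alpha,\beta\rangle\,\dd A$.

\begin{prop}\label{prop:stream}
On $\Sigma^*$, one has
\[
\dd\zeta=*(w\times\dd w)=|w|^2*\dd\theta.
\]
Consequently,
\begin{equation}\label{eq:mu}
\dd\mu:=\omega\wedge\dd\zeta=\bar p\,(\bar p+\bar p'')\,|w|^2|\dd\theta|^2\,\dd A
\end{equation}
is a nonnegative measure on $\Sigma^*$, with bounded density.
\end{prop}

\begin{proof}
Set $\sigma_0=e\times\dd x$. By \eqref{eq:polar},
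\[
*\dd z=\iota_{\partial_z}\iota_N\vol=-\,n\times\dd x=-sp\,\sigma_0-\nu pp_\theta\,\dd z.
\]
Apply \eqref{eq:s3} with $\bar p\equiv1$. Using \eqref{eq:ellipse} and $s\,\dd s=-\nu\,\dd\nu$, we get
\[
\dd\zeta\wedge*\dd z=sp\,\big(p_\theta\,\dd s+sp^{-3}\dd\theta\big)\wedge\dd z+\nu pp_\theta\,\dd\nu\wedge\dd z=|w|^2\,\dd\theta\wedge\dd z.
\]
Differentiating the last equation in \eqref{eq:polar} gives
\[
\dd\theta\wedge\sigma_0=-\frac{p}{s^3}\,\dd\nu\wedge\dd z-\frac{\nu p_\theta}{s}\,\dd\theta\wedge\dd z,
\]
and therefore
\[
|w|^2\,\dd\theta\wedge*\dd z=\dd\nu\wedge\dd z=-\dd\zeta\wedge\dd z.
\]
These two computations show that $\dd\zeta-|w|^2*\dd\theta$ has zero wedge product with both $*\dd z$ and $\dd z$. Since $\dd z\neq0$ on $\Sigma^*$, it vanishes. The density in \eqref{eq:mu} is bounded because $|w|\,|\dd\theta|\leq|\dd w|$.
\end{proof}

\section{The second variation}\label{sec:index}

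Integrals of expressions that involve $\theta$ are taken over $\Sigma^*$. Two elementary facts take care of the remaining points. First, a smooth function of $(w,z)$, $w\neq0$, that is positively homogeneous in $w$ of degree $1$ (respectively, $2$) extends by zero to a Lipschitz (respectively, $C^{1,1}$) function on $\Sigma$. This applies to $\rho$, $s$, $s\kappa$ and $s\,e$, and to $\rho^2$. Second, the differential of a Lipschitz function vanishes almost everywhere on each of its level sets.

The first formula below is similar in spirit to the geometric Poincar\'e inequality of Sternberg and Zumbrun \cite{SZ}.

\begin{prop}\label{prop:index}
For all $f_1,f_2\in C^\infty(\Sigma)$,
\begin{align}
\Q(f_1\rho,f_2\rho)&=\int\rho^2\langle\nabla f_1,\nabla f_2\rangle\,\dd A-\int f_1f_2\,\dd\mu,\label{eq:Qrho}\\
\Q(v,\rho)&=-\int s\varphi\,\omega\wedge\dd z.\label{eq:Qmixed}
\end{align}
\end{prop}

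\begin{proof}
Since $Lw_i=0$, any smooth $\R^2$-valued function $a$ satisfies
\begin{equation}\label{eq:Law}
L(a\cdot w)=\Div\Big(\sum_iw_i\nabla a_i\Big)+\sum_i\langle\dd a_i,\dd w_i\rangle.
\end{equation}
Take $a=y$ on $\Sigma^*$. As $w\cdot\dd y=0$, we get $L\rho=(\bar p+\bar p'')|w|\,|\dd\theta|^2$, so $\rho L\rho\,\dd A=\dd\mu$. Now integrate the identity
\[
|\nabla(f\rho)|^2-qf^2\rho^2=\rho^2|\nabla f|^2-f^2\rho L\rho+\tfrac12\Div\big(f^2\nabla\rho^2\big).
\]
The last term contributes nothing, because $\rho^2\in C^{1,1}(\Sigma)$. Polarization gives \eqref{eq:Qrho}.

Next, take $a=x$ in \eqref{eq:Law}. The first term is $-\Div(\nu\nabla z)$, by \eqref{eq:basic}. For the second, $w=\rho\,e/\bar p$ gives $\dd w=(w/\rho)\,\dd\rho+(\rho/\bar p^{\,2})\,y^\perp\dd\theta$, so
\[
\rho\sum_i\langle\dd x_i,\dd w_i\rangle=-\nu\langle\dd z,\dd\rho\rangle+|w|^2\langle\sigma,\dd\theta\rangle.
\]
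By Proposition~\ref{prop:stream}, it follows that
\[
\rho\,Lv\,\dd A=-\Div(\rho\nu\nabla z)\,\dd A+\sigma\wedge\dd\zeta.
\]
Integrating, and using \eqref{eq:s3} and Stokes' theorem for the Lipschitz form $s\kappa\,\dd z$, we obtain \eqref{eq:Qmixed}.
\end{proof}

The form $\omega\wedge\dd z$ has no sign. The next lemma gives two ways of trading it for a nonnegative form: either $\dd\mu$, at the cost of a topological term, or $\dd A$. Set $\Theta=\int_0^{2\pi}\bar p\,(\bar p+\bar p'')\,\dd\theta>0$.

\begin{lem}\label{lem:null}
For every $F\in C^0([-1,1])$ and $G\in C_c^\infty\big((-1,1)\big)$,
\begin{align}
\int F(\nu)\,\omega\wedge\dd z&=\int F(\nu)\,\dd\mu+(1-\gamma)\,\Theta\int_{-1}^1F(t)\,\dd t,\label{eq:degree}\\
\int G'(\nu)\,\sigma\wedge\dd z&=\int\Big(sG'+\frac{\nu G}{s}\Big)\varphi\,\omega\wedge\dd z-\int sG''\kappa\,\dd\nu\wedge\dd z.\label{eq:null}
\end{align}
\end{lem}

\begin{proof}
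The Lipschitz map $\Gamma=(s\,e,\nu)\colon\Sigma\to S^2$ is homotopic to the Euclidean Gauss map $(w,\nu)/|(w,\nu)|$, by normalizing the linear homotopy. Hence it has degree $1-\gamma$. The area form of $S^2$ is $\dd\theta\wedge\dd\nu$, so the degree formula gives
\[
\int F(\nu)\,\omega\wedge\dd\nu=(1-\gamma)\,\Theta\int_{-1}^1F(t)\,\dd t.
\]
Since $\dd z=\dd\zeta+\dd\nu$, this proves \eqref{eq:degree}.

The form $G(\nu)\sigma$ is smooth on $\Sigma$. By Lemma~\ref{lem:structure},
\[
\dd(G\sigma)=-G'\sigma\wedge\dd z+G'\big(\dd(s\kappa)+s\varphi\,\omega\big)\wedge\dd z+\frac{\nu G}{s}\,\varphi\,\omega\wedge\dd z.
\]
Integrating, with an integration by parts in the term containing $\dd(s\kappa)$, gives \eqref{eq:null}.
\end{proof}

\begin{rem}\label{rem:flat}
The Euclidean case, where $p=\bar p=1$, shows how these formulas fit together. Here \eqref{eq:null} also holds for $G=s\nu$, and reads $\int(s^2-\nu^2)\,\dd A=\int s^2\,\omega\wedge\dd z$. Together with Lemma~\ref{lem:dilation}, Proposition~\ref{prop:index} and \eqref{eq:degree}, it yields
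\[
\Q(v-\lambda s)=-\int\nu^4\,\dd A-\int(\lambda-s)^2\,\dd\mu+2\pi(1-\gamma)\big(\pi\lambda-\tfrac43\big).
\]
The test function has zero mean for $\lambda=\int(1+\nu^2)\,\dd A\big/\int s\,\dd A\geq1$, so stability forces $\gamma=0$. Two difficulties arise in perturbing this argument. The error terms are singular where $s=0$, and both integrands above vanish on a vertical cylinder, where $\nu=0$ and $\lambda=1$.
\end{rem}

\section{The oscillating case}\label{sec:proof}

We prove the Theorem by contradiction. Suppose it fails for some $\Lambda$. After rescaling, there is a sequence of $\Lambda$-bounded laminated metrics $\mathbf g_j$ that are $\frac1j$-uniform at scale $2$, and a sequence of closed connected stable surfaces $\Sigma_j$, immersed in $(\R^3,\mathbf g_j)$, with $2H=1$ and genus $\gamma_j\geq1$. We use the preceding notation with
\[
\bar p(\theta)=\frac12\int_0^2p(\theta,z)\,\dd z,
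\]
and drop the index $j$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $j\to\infty$. Constants $C$ may depend on $\Lambda$ and on fixed cutoff functions, but not on $j$. Set
\[
A=\area(\Sigma),\qquad B=\int s^4\,\dd A>0,\qquad M=\mu(\Sigma^*),
\]
and write $\dd\mu=m^2\,\dd A$, with $m\geq0$. No a priori bound on $A$, $B$, $M$ or $\gamma$ is assumed.

The functions $p$ and $\bar p$ are uniformly bounded away from zero, and each of their $\theta$-derivatives is uniformly bounded. By \eqref{eq:ellipse}, $\bar p+\bar p''$ is also bounded away from zero. Hence $\Theta$, $\rho/s$ and $|w|/s$ lie between positive constants, and $m$ is comparable to $s|\dd\theta|$. By Proposition~\ref{prop:stream}, on $\Sigma^*$ we have
\begin{equation}\label{eq:bounds}
\begin{gathered}
|\sigma|\leq C,\qquad |\dd z|=s,\qquad |\dd\theta|+|\omega|\leq Cm/s,\\
|\dd\zeta|\leq Csm,\qquad |\dd\nu|\leq Cs(1+m).
\end{gathered}
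\end{equation}
Moreover, for every compact set $J\subset(-1,1)$,
\begin{equation}\label{eq:bulk}
\area\big(\{\nu\in J\}\big)\leq C_J\,B.
\end{equation}

\subsection{Averaging}
Call a sequence of smooth functions $f(\theta,z)$ on $S^1\times\R$ \emph{negligible} if $\partial_\theta^kf$ is uniformly bounded for each $k\geq0$, and
\[
\sup\left\{\left|\int_{z_1}^{z_2}f(\theta,z)\,\dd z\right|:\theta\in S^1,\ 0\leq z_2-z_1\leq2\right\}=o(1).
\]
If $f$ is negligible, then so is $f_\theta$. To see this, apply the interpolation inequality $\|g'\|_\infty^2\leq4\|g\|_\infty\|g''\|_\infty$ to $g=\int_{z_1}^{z_2}f\,\dd z$. By hypothesis, $\varphi-1=(p-\bar p)/\bar p$ is negligible, and hence so is $\kappa=\bar p^{\,2}\varphi_\theta$.

\begin{lem}\label{lem:average}
Let $f$ be negligible, let $F\in C_c^\infty\big((-1,1)\big)$ be fixed, and let $\tau$ be one of the forms $\sigma$, $\omega$, $\dd\nu$. Then
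\[
\int F(\nu)f\,\tau\wedge\dd z=o(B+M).
\]
\end{lem}

\begin{proof}
Write $f=\alpha+\beta_z$, where
\[
\alpha(\theta,z)=\int_z^{z+1}f(\theta,t)\,\dd t,\qquad \beta(\theta,z)=-\int_0^1\!\int_z^{z+r}f(\theta,t)\,\dd t\,\dd r.
\]
The functions $\alpha$, $\beta$ and $\beta_\theta$ tend to zero uniformly. Since $\beta_z\,\dd z=\dd\beta-\beta_\theta\,\dd\theta$, Stokes' theorem gives
\[
\int Ff\,\tau\wedge\dd z=\int\alpha F\,\tau\wedge\dd z-\int\beta_\theta F\,\tau\wedge\dd\theta+\int\beta\,\dd(F\tau).
\]
By \eqref{eq:bounds} and \eqref{eq:s2}, the forms $F\tau\wedge\dd z$, $F\tau\wedge\dd\theta$ and $\dd(F\tau)$ have norm at most $C(1+m^2)$. They are supported where $\nu\in\operatorname{supp}F$, so the claim follows from \eqref{eq:bulk}.
\end{proof}

The term \eqref{eq:Qmixed} is not supported away from the horizontal points, and $B$ does not control the area near them. For this term, we integrate along the lines $\zeta=\mathrm{const}$ of the $(z,\nu)$-plane instead.

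\begin{lem}\label{lem:poles}
If $f$ is negligible, then
\[
\int sf\,\omega\wedge\dd z=o\big(M+\sqrt{BM}\big).
\]
\end{lem}

\begin{proof}
Fix a smooth function $\chi$ on $[-1,1]$ that equals $0$ near $-1$ and $1$ near $1$. Regarding $(\theta,\zeta,\nu)$ as independent variables, with $z=\zeta+\nu$, define
\begin{align*}
W_0(\theta,\zeta,\nu)&=\int_{-1}^\nu f(\theta,\zeta+t)\sqrt{1-t^2}\,\dd t,\\
R_0(\theta,\zeta,\nu)&=\int_{-1}^\nu f(\theta,\zeta+t)\,\frac{t}{\sqrt{1-t^2}}\,\dd t.
\end{align*}
Both tend to zero uniformly. Indeed, $f$ is bounded and negligible, and the two weights can be approximated in $L^1(-1,1)$ by step functions. Set
\[
b=W_0(\theta,\zeta,1),\qquad W=W_0-\chi(\nu)\,b,\qquad R=R_0-\chi(\nu)\,R_0(\theta,\zeta,1).
\]
Then $|W|\leq Cs^3$ and $\partial_\nu W=sf-\chi'b$. An integration by parts in $t$ gives $\partial_\zeta W=sf+R$. Thus, on $\Sigma^*$,
\begin{equation}\label{eq:dW}
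\omega\wedge\dd W=sf\,\omega\wedge\dd z+R\,\dd\mu-\chi'b\,\omega\wedge\dd\nu.
\end{equation}

We claim that the left side has integral zero. Fix $j$, and let $\xi_\varepsilon=\xi(s/\varepsilon)$, where $\xi$ is smooth, equals $0$ on $[0,1]$, and equals $1$ on $[2,\infty)$. On the support of $\dd\xi_\varepsilon$, the function $W$ is of order $\varepsilon^3$, while $\omega$ and $\dd\xi_\varepsilon$ are of order at most $\varepsilon^{-1}$. By Stokes' theorem, $\int\xi_\varepsilon\,\omega\wedge\dd W\to0$ as $\varepsilon\to0$. The form \eqref{eq:dW} is bounded on $\Sigma^*$, so the claim follows by dominated convergence.

Finally, $\int R\,\dd\mu=o(M)$. By \eqref{eq:bounds}, \eqref{eq:bulk} and the Cauchy--Schwarz inequality,
\[
\left|\int\chi'b\,\omega\wedge\dd\nu\right|\leq o(1)\int_{\{\nu\in\operatorname{supp}\chi'\}}(m+m^2)\,\dd A=o\big(\sqrt{BM}+M\big).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
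We now run the argument of Remark~\ref{rem:flat} along the sequence.

\begin{proof}[Proof of the Theorem]
Set
\[
\lambda=\frac{\int(1+\nu^2)\,\dd A}{\int\rho\,\dd A},\qquad E=B+\lambda^2M.
\]
Since $\rho\leq C$, the numbers $\lambda$ are bounded away from zero. Hence
\begin{equation}\label{eq:errors}
B+M=O(E),\qquad \lambda\big(M+\sqrt{BM}\big)=O(E).
\end{equation}
By Lemma~\ref{lem:dilation}, the function $v-\lambda\rho$ has zero mean. Stability, Lemma~\ref{lem:dilation} and Proposition~\ref{prop:index} give
\begin{equation}\label{eq:test}
0\leq\Q(v-\lambda\rho)=-B+2\lambda\int s\varphi\,\omega\wedge\dd z-\lambda^2M.
\end{equation}

\smallskip\noindent
\emph{Step 1: $\liminf\lambda\geq1$.}
From \eqref{eq:test} and \eqref{eq:bounds} we get $\lambda^2M\leq C\lambda\sqrt{AM}$. Thus $M=O(A)$, and clearly $B\leq A$. By \eqref{eq:s1},
\[
\int s\,\dd A-\int\rho\,\dd A=\int(\varphi-1)\,\sigma\wedge\dd z.
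\]
Given $\varepsilon>0$, choose $F\in C_c^\infty\big((-1,1)\big)$ with $0\leq F\leq1$ and $F=1$ where $s\geq\varepsilon$. In the last integral, the part weighted by $F$ is $o(A)$, by Lemma~\ref{lem:average}. The part weighted by $1-F$ has absolute value at most $C\varepsilon A$. As $\varepsilon$ is arbitrary, $\int\rho\,\dd A\leq A+o(A)$, and so $\lambda\geq1-o(1)$. From now on we assume $\lambda\geq\frac9{10}$.

\smallskip\noindent
\emph{Step 2: the surfaces are almost vertical.}
Fix an even function $\eta\in C_c^\infty\big((-1,1)\big)$ such that
\[
0\leq\eta\leq1,\qquad \eta=1\ \text{ where }s\geq\tfrac14,\qquad -\tfrac14\leq s^2\nu\,\eta'(\nu)\leq0.
\]
Such a function exists because $1/(\nu s^2)$ is not integrable at $\nu=1$. Let $k(\nu)=\nu\,\eta(\nu)$, so that
\begin{equation}\label{eq:k}
-\tfrac14\leq s^2k'\leq s^2.
\end{equation}
For $G=sk$, we have $sG'=s^2k'-\nu k$ and $sG'+\nu G/s=s^2k'$. Recall that $s\,\dd A=\varphi\,\sigma\wedge\dd z$. Applying Lemma~\ref{lem:average} to each of the three terms of \eqref{eq:null}, we obtain
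\begin{equation}\label{eq:averaged}
\int(s^2k'-\nu k)\,\dd A=\int s^2k'\,\omega\wedge\dd z+o(E).
\end{equation}
By Lemma~\ref{lem:poles} and \eqref{eq:errors}, we may replace $\varphi$ with $1$ in \eqref{eq:test}, at the cost of an error $o(E)$. Combining this with \eqref{eq:averaged} gives
\[
0\leq-\int P\,\dd A+\int(2\lambda s-s^2k')\,\omega\wedge\dd z-\lambda^2M+o(E),
\]
where $P=s^4-s^2k'+\nu k$. By \eqref{eq:degree}, this is
\begin{equation}\label{eq:main}
\int P\,\dd A+\int S\,\dd\mu+(\gamma-1)\,\Theta\,T\leq o(E),
\end{equation}
where
\[
S=\lambda^2-2\lambda s+s^2k',\qquad T=\int_{-1}^1(2\lambda s-s^2k')\,\dd\nu.
\]

We check that all three terms on the left of \eqref{eq:main} are nonnegative. Where $s\geq\frac14$, we have $P=\nu^4$ and $S=(\lambda-s)^2$. Where $s\leq\frac14$, we have
\begin{align*}
P&=s^4+\eta\,(\nu^2-s^2)-s^2\nu\eta'\geq0,\\
S&\geq\lambda^2-\tfrac12\lambda-\tfrac14\geq\tfrac18\lambda^2\geq\tfrac18(\lambda-s)^2.
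\end{align*}
Finally, $T\geq\pi\lambda-\frac43\geq1$ by \eqref{eq:k}, and $\gamma\geq1$. Therefore,
\begin{equation}\label{eq:small}
\int P\,\dd A=o(E),\qquad \int(\lambda-s)^2\,\dd\mu=o(E),\qquad \gamma-1=o(E).
\end{equation}
Using \eqref{eq:averaged}, \eqref{eq:degree} and \eqref{eq:k} once more,
\[
B=\int P\,\dd A+\int(s^2k'-\nu k)\,\dd A=\int s^2k'\,\dd\mu+o(E)\leq M+o(E).
\]
Hence $E=O(\lambda^2M)$; in particular, $M>0$ for large $j$. The second relation in \eqref{eq:small} now reads $\int(1-s/\lambda)^2\,\dd\mu=o(M)$. Since $s\leq1$ and $\liminf\lambda\geq1$, this forces $\lambda\to1$. We conclude that
\begin{equation}\label{eq:vertical}
B=O(M),\qquad \int(1-s)^2\,\dd\mu=o(M).
\end{equation}

\smallskip\noindent
\emph{Step 3: a closed stable surface is not almost vertical.}
Let $\zeta_0=\frac1M\int\zeta\,\dd\mu$. By \eqref{eq:Qrho}, the functions $\rho$ and $(\zeta-\zeta_0)\rho$ are $\Q$-orthogonal, and $\Q(\rho)=-M<0$. By stability, $\Q$ is not negative-definite on any $2$-dimensional space. Hence $\Q\big((\zeta-\zeta_0)\rho\big)\geq0$, that is,
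\[
\int(\zeta-\zeta_0)^2\,\dd\mu\leq\int\rho^2|\dd\zeta|^2\,\dd A\leq C_1M,
\]
with $C_1$ depending only on $\Lambda$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int\frac{\dd\mu}{1+(\zeta-\zeta_0)^2}\geq\frac{M}{1+C_1}.
\end{equation}

Fix $F\in C_c^\infty\big((-1,1)\big)$ with $0\leq F\leq1$ and $F=1$ on $[-\frac12,\frac12]$. Stokes' theorem for the smooth form $F(\nu)\arctan(\zeta-\zeta_0)\,\omega$ gives
\begin{equation}\label{eq:last}
\int\frac{F(\nu)}{1+(\zeta-\zeta_0)^2}\,\dd\mu=-\int F'(\nu)\arctan(\zeta-\zeta_0)\,\omega\wedge\dd\nu.
\end{equation}
By \eqref{eq:vertical}, we have $\mu\big(\{|\nu|\geq\frac12\}\big)=o(M)$. So \eqref{eq:jensen} shows that the left side of \eqref{eq:last} is at least $M/(1+C_1)-o(M)$.

On the other hand, the set $D=\{\nu\in\operatorname{supp}F'\}$ satisfies $\mu(D)=o(M)$. It also satisfies $\area(D)=O(M)$, by \eqref{eq:bulk} and \eqref{eq:vertical}. By \eqref{eq:bounds}, the right side of \eqref{eq:last} is at most
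\[
C\int_D(m+m^2)\,\dd A\leq C\Big(\sqrt{\area(D)\,\mu(D)}+\mu(D)\Big)=o(M).
\]
This contradiction proves the Theorem.
\end{proof}

\begin{rem}
Some structural assumption on the metric is needed in a statement of this kind. Any closed embedded surface in $\R^3$ can be made strictly stable, with any prescribed constant mean curvature, by a conformal change of metric. This only prescribes the $2$-jet of the conformal factor along the surface, where the factor can be taken equal to $1$. The new metric can therefore be arbitrarily $C^0$-close to the Euclidean one.
\end{rem}

\section{Applications to the isoperimetric problem}\label{sec:applications}

\subsection{Nearly flat and periodic metrics}
The hypothesis of the Theorem is easy to verify in two situations.

\begin{teo}\label{thm:two}
Let $\mathbf g$ be a $\Lambda$-bounded laminated metric.
\begin{itemize}
\item[(a)] There is a universal constant $\Lambda_0>1$ such that, if $\Lambda\leq\Lambda_0$, then every closed stable immersed CMC surface in $(\R^3,\mathbf g)$ is a sphere.
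\item[(b)] If $\mathbf h_z$ is periodic with period $\ell_0$, then every closed stable immersed CMC surface with $|H|\leq\delta(\Lambda)/(2\ell_0\sqrt\Lambda)$ is a sphere.
\end{itemize}
\end{teo}

\begin{proof}
By Lemma~\ref{lem:dilation}, we may assume $H>0$. The functions $p$ and $\bar p$ take values in $[\Lambda^{-1/2},\Lambda^{1/2}]$, so $\mathbf g$ is $(\Lambda^{1/2}-\Lambda^{-1/2})$-uniform at every scale. For (a), choose $\Lambda_0\in(1,2]$ with $\Lambda_0^{1/2}-\Lambda_0^{-1/2}\leq\delta(2)$, and apply the Theorem with $\Lambda=2$.

For (b), let $p_0(\theta)$ be the mean of $p(\theta,\cdot)$ over a period. The integral of $p-p_0$ over any interval has absolute value at most $\ell_0\sqrt\Lambda$. At scale $\ell$, it follows that $|\bar p-p_0|\leq\ell_0\sqrt\Lambda/\ell$, and that $\mathbf g$ is $(2\ell_0\sqrt\Lambda/\ell)$-uniform. Now apply the Theorem, with $\ell=1/H$.
\end{proof}

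If $\mathbf h_z$ is periodic, the isometry group of $\mathbf g$ acts cocompactly. Isoperimetric regions then exist for every volume, and they are compact domains bounded by smooth embedded stable CMC surfaces; see \cite{Mor}.

\begin{teo}\label{thm:iso}
Let $\mathbf g$ be a periodic $\Lambda$-bounded laminated metric. Every isoperimetric region of sufficiently large volume is diffeomorphic to a ball. If $\Lambda\leq\Lambda_0$, this holds for every volume.
\end{teo}

\begin{proof}
Let $\Omega$ be an isoperimetric region of volume $V$, whose boundary has area $A$ and mean curvature $H$. Comparison with a Euclidean ball of volume $V$ gives $A\leq\Lambda(36\pi V^2)^{1/3}$. By Lemma~\ref{lem:dilation},
\[
0<H\leq\frac{A}{2V}\leq\frac\Lambda2\left(\frac{36\pi}{V}\right)^{1/3}.
\]
Thus, in both cases, Theorem~\ref{thm:two} shows that $\partial\Omega$ is an embedded sphere. By Alexander's theorem, $\Omega$ is a ball.
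\end{proof}

\subsection{Left-invariant metrics on $\Etwo$}
We conclude with the homogeneous case.

\begin{proof}[Proof of the Corollary]
The metric \eqref{eq:gc} is laminated, with
\[
\mathbf h_z=R_z\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}R_z^{-1},
\]
where $R_z$ is the rotation by the angle $z$. It is $c$-bounded and has period $\pi$. Apply Theorems~\ref{thm:two} and~\ref{thm:iso}, with $c_0=\Lambda_0$.
\end{proof}

\begin{rem}
By \cite{MMPR2}, two immersed spheres with the same constant absolute mean curvature in a homogeneous $3$-manifold differ by an ambient isometry. Hence, in the cases covered by the Corollary, a closed stable CMC surface is determined up to congruence by its mean curvature. The same is then true of an isoperimetric region, in terms of the mean curvature of its boundary.
\end{rem}

\end{document}
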